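\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Pivotal limits in convex regression]{A pathwise proof of the pivotal limit theory in convex regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex regression, locally normalized error, invelope, strict complementarity}

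\begin{abstract}
We revisit pointwise inference for a convex regression function by least squares. Deng, Han and Sen showed that the errors in the fitted value and slope at a point have a pivotal joint limit once they are normalized by the length of the linear piece containing that point. We give a short proof of their theorem, for every order of flatness and for both fixed and random designs. It assumes no earlier result on shape-constrained estimation, and the errors need only have a finite variance. The proof has two parts. First, the rescaled estimator converges along every deterministic sequence of samples whose partial sums converge and grow at most linearly. Second, a Cameron--Martin shift shows that almost surely every touch point of the limit is a kink, which forces the linear piece to converge as well.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let the observations be
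\begin{align}\label{model}
Y_i=f_0(X_i)+\xi_i,\qquad 1\le i\le n,
\end{align}
with $f_0$ convex on $[0,1]$ and centered errors of variance $\sigma^2$. Write $\widehat f_n$ for the convex least squares estimator (LSE), interpolated linearly between the design points. Given $x_0\in(0,1)$, let $[\widehat u,\widehat v]$ be the maximal linear piece of $\widehat f_n$ containing $x_0$.

This estimator goes back to \cite{Hil54}. Its consistency is due to \cite{HP76}, its pointwise rate to \cite{Mam91}, and its pointwise limit law to \cite{GJW01a,GJW01b}. Random designs and flatter regression functions are treated in \cite{GS17}. These limit laws involve an unknown higher derivative of $f_0$. Deng, Han and Sen \cite[Theorem 2.4]{DHS23} found that this derivative disappears from the \emph{locally normalized errors} (LNEs):
\begin{align}\label{LNE}
\begin{pmatrix}
\sqrt{n(\widehat v-\widehat u)}\,\big(\widehat f_n(x_0)-f_0(x_0)\big)\\[2pt]
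\sqrt{n(\widehat v-\widehat u)^3}\,\big(\widehat f_n'(x_0)-f_0'(x_0)\big)
\end{pmatrix}
\rightsquigarrow\sigma
\begin{pmatrix}\mathbb L^{(0)}_\alpha\\[2pt] \mathbb L^{(1)}_\alpha\end{pmatrix},
\end{align}
where the law of $(\mathbb L_\alpha^{(0)},\mathbb L_\alpha^{(1)})$ depends only on the order $\alpha$ of flatness at $x_0$.

The only proof of \eqref{LNE} that we know is theirs, and it has three layers. The first is the construction of the limiting ``invelope'' process in \cite{GJW01a}. The second is the localization of \cite{Mam91,GJW01b,GS17}, which passes through consistency, rates for the kinks and for the estimator, and tightness of a local process with three of its derivatives. The third, in \cite{DHS23}, bounds the joint distribution function of the errors and of $\widehat u,\widehat v$ from above and below by two Portmanteau arguments, and ends with a Brownian rescaling.

The present proof replaces all three layers by two propositions.
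\begin{enumerate}
\item[(i)] \emph{The local limit theory is deterministic} (Proposition \ref{prop:path}). If the rescaled partial sums of the errors converge and grow at most linearly, then the rescaled LSE converges, and so does its twice integrated residual. The limit is described by the invelope, which exists and is unique for every continuous path of linear growth.
\item[(ii)] \emph{Almost surely every touch point of the invelope is a kink} (Proposition \ref{prop:touch}). A touch point that is not a kink disappears when the path is pushed down slightly near it, and an event this fragile has Wiener measure zero.
\end{enumerate}
Given these and Donsker's theorem, \eqref{LNE} follows in a few lines. No consistency theorem, exponential inequality or empirical process bound is needed, and the invelope needs no separate construction. The argument also proves two facts that the earlier proof uses without proof; see Remark \ref{rmk:gaps}.

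Several ideas are borrowed. Locating a kink by means of both the estimator and its integrated residual is the dual characterization of \cite{DHS23}. That paper also uses a Cameron--Martin shift, to show that the limit has a unique minimizer. Our compactness argument is a pathwise form of the scheme of \cite{Mam91} and \cite[Section 4]{GJW01b}, with an orthogonal quadratic as the test function. Cubic interpolation between touch points appears in \cite{GJW01a,BW07}. For uniqueness we combine the usual monotonicity of least squares problems, as in \cite{GJW01a}, with Caccioppoli's cutoff argument from elliptic equations. Finally, (ii) is an analogue of generic strict complementarity in optimization \cite{SR79}.

Section \ref{sec:main} states the theorem and the two propositions. Their proofs are in Appendix \ref{app:proofs}, and Appendix \ref{app:tech} puts Donsker's theorem in the form we need. The results of \cite{DHS23} on the anti-mode and on other models are not treated here.

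\subsection{Notation}
We write $\rightsquigarrow$ for convergence in law and $x_+=\max\{x,0\}$. Convergence of functions is always locally uniform. The positive constants $c,C$ may vary between occurrences and do not depend on $n$. For a right-continuous step function $M$, the integral $\int_0^s\cdot\dd M$ is taken over $(0,s]$ if $s\ge0$, and is minus the integral over $(s,0]$ if $s<0$. The process $\BB$ is a standard two-sided Brownian motion with $\BB(0)=0$.

\section{Asymptotically pivotal LNE theory: a pathwise approach}\label{sec:main}

\subsection{Review of the assumptions and the limit process}
The first two assumptions below are those of \cite{DHS23}. The third weakens their sub-gaussian condition.

\begin{assumption}\label{ass:f}
The function $f_0:[0,1]\to\R$ is convex. For some integer $\alpha\ge2$ it is $C^\alpha$ near $x_0\in(0,1)$, its derivatives of orders $2,\dots,\alpha-1$ vanish at $x_0$, and $f_0^{(\alpha)}(x_0)\ne0$.
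\end{assumption}

\begin{assumption}\label{ass:X}
The $X_i$ form an equally spaced grid on $[0,1]$, or they are i.i.d.\ uniform on $[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:xi}
The $\xi_i$ are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$, and are independent of the design.
\end{assumption}

Convexity forces $\alpha$ to be even and $f_0^{(\alpha)}(x_0)$ to be positive.

Let $\mathcal W$ be the space of continuous $w:\R\to\R$ with $w(0)=0$ and $\sup_t|w(t)|/(1+|t|)<\infty$. It contains $\BB$ almost surely. For $w\in\mathcal W$ put
\[
y_w(t)=\int_0^t w(s)\dd s+t^{\alpha+2}.
\]
An \emph{invelope} of $y_w$ is a function $H\in C^2(\R)$ such that
\begin{align}\label{inv}
H\ge y_w,\qquad H''\text{ is convex},\qquad \int (H-y_w)\dd H'''=0.
\end{align}
The zeros of $H-y_w$ are the \emph{touch points}. Since $\mathrm dH'''$ is a nonnegative measure, the last condition says that $H''$ is affine on every interval free of touch points. In particular, \emph{the touch points are unbounded in both directions}, because no cubic majorizes $y_w(t)\sim t^{\alpha+2}$ on a half-line.

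We show in Proposition \ref{prop:path} that $y_w$ has exactly one invelope $H_w$. Set $\HH_\alpha=H_{\BB}$, and let $-h_-\le0\le h_+$ be its touch points nearest to the origin on either side.

\subsection{Pointwise inference for the function and its derivative}

\begin{theorem}[{\cite[Theorem 2.4]{DHS23}}, with finite variance]\label{thm:main}
Under Assumptions \ref{ass:f}--\ref{ass:xi}, the convergence \eqref{LNE} holds with the almost surely finite limits
\[
\mathbb L_\alpha^{(0)}=(h_-+h_+)^{1/2}\,\HH_\alpha''(0),\qquad
\mathbb L_\alpha^{(1)}=(h_-+h_+)^{3/2}\,\HH_\alpha'''(0).
\]
\end{theorem}

The proof is in Appendix \ref{pf:main}. It shows that $x_0$ is a kink of $\widehat f_n$ with probability tending to zero, so the definition of $[\widehat u,\widehat v]$ on that event is immaterial.

\subsection{Underlying machinery}
We choose units that remove all nuisance parameters from the start. Define $r_n,s_n,m_n>0$ by
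\[
m_n=nr_n,\qquad s_n=\frac{f_0^{(\alpha)}(x_0)}{(\alpha+2)!}\,r_n^\alpha=\frac{\sigma}{\sqrt{m_n}},
\]
so that $r_n\to0$ and $m_n\to\infty$. In the coordinate $t=(x-x_0)/r_n$, the design points become $t_1,\dots,t_n$ and $[0,1]$ becomes an interval $J_n\uparrow\R$. Extend $\widehat f_n$ linearly beyond the extreme design points, let $L$ be the tangent line of $f_0$ at $x_0$, and put
\[
g_n(t)=\frac{(\widehat f_n-L)(x_0+r_nt)}{s_n},\qquad
p_n(t)=\frac{(f_0-L)(x_0+r_nt)}{s_n}.
\]
The sample is encoded by the right-continuous step functions $M_n,W_n$ with $M_n(0)=W_n(0)=0$ and
\[
\mathrm dM_n=\frac1{m_n}\sum_i\delta_{t_i},\qquad
\mathrm dW_n=\frac1{\sigma\sqrt{m_n}}\sum_i\xi_i\,\delta_{t_i}.
\]
The residual measure and its second integral are
\[
\mathrm d\rho_n=(g_n-p_n)\dd M_n-\mathrm dW_n,\qquad
D_n(t)=\int(t-s)_+\dd\rho_n(s).
\]
Finally, let
\[
\eps_n=\sup_{t\in J_n}\frac{|M_n(t)-t|}{1+|t|},\qquad
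K_n=\sup_{t\in\R}\frac{|W_n(t)|}{1+|t|}.
\]
The first proposition involves no probability. It is proved in Appendix \ref{pf:path}.

\begin{proposition}\label{prop:path}
Let Assumption \ref{ass:f} hold. For each $w\in\mathcal W$, the function $y_w$ has exactly one invelope $H_w$, and $H_w,H_w''$ are Borel functions of $w$. If a sequence of samples \eqref{model} with distinct design points satisfies
\begin{align}\label{cond}
\eps_n\to0,\qquad \sup_nK_n<\infty,\qquad W_n\to w,
\end{align}
then $g_n\to H_w''$ and $D_n\to H_w-y_w$. Here $n$ may run through any subsequence.
\end{proposition}

The second proposition concerns only the limit. It is proved in Appendix \ref{pf:touch}.

\begin{proposition}\label{prop:touch}
Almost surely, $0$ is not a touch point of $\HH_\alpha$, and $\HH_\alpha''$ is not affine on any neighborhood of any touch point.
\end{proposition}

\begin{remark}\label{rmk:gaps}
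The proof in \cite[Appendix A.2]{DHS23} identifies the first touch point of $\HH_\alpha$ with the first kink of $\HH_\alpha''$. Conditions \eqref{inv} give only that kinks are touch points, and Proposition \ref{prop:touch} supplies the converse. Also, for $\alpha>2$, both \cite{GS17} and \cite{DHS23} assert the existence and uniqueness of $\HH_\alpha$ by analogy with \cite{GJW01a}. Proposition \ref{prop:path} proves this.
\end{remark}

\appendix

\section{Proof of results in Section \ref{sec:main}}\label{app:proofs}

\subsection{Preliminaries}
By Taylor's theorem, $(f_0-L)(x)/|x-x_0|^\alpha$ tends to $f_0^{(\alpha)}(x_0)/\alpha!>0$ as $x\to x_0$. The function $f_0-L$ is bounded, and is monotone on each side of $x_0$. So this ratio lies between two positive constants on all of $[0,1]\setminus\{x_0\}$. Hence
\begin{align}\label{pn}
p_n(t)\to(t^{\alpha+2})'',\qquad c|t|^\alpha\le p_n(t)\le C|t|^\alpha\quad(t\in J_n).
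\end{align}

By a \emph{knot} we mean a kink of $g_n$ or one of the two extreme $t_i$. The measure $\rho_n$ is a positive multiple of $\sum_i(\widehat f_n(X_i)-Y_i)\delta_{t_i}$. Differentiating the sum of squares therefore gives $\int\phi\dd\rho_n\ge0$ whenever $g_n+\delta\phi$ is convex on $[\min_it_i,\max_it_i]$ for small $\delta>0$. We may take $\phi(s)=(t-s)_+$ for any $t$, and also its negative if $t$ is a knot. This yields the familiar conditions (cf.\ \cite[Lemma 2.6]{GJW01b})
\begin{align}\label{char}
D_n\ge0\ \text{ on }\R,\qquad D_n=0\ \text{ at every knot}.
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
It suffices to show that every subsequence has a further subsequence along which \eqref{LNE} holds. By Lemma \ref{lem:donsker} we may thus assume that \eqref{cond} holds almost surely with $w=\BB$. Fix such an outcome for which the conclusion of Proposition \ref{prop:touch} also holds. Then $0<h_\pm<\infty$, and Proposition \ref{prop:path} gives $g_n\to g=\HH_\alpha''$ and $D_n\to D=\HH_\alpha-y_\BB$.

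Let $0<\delta<\min\{h_-,h_+\}$. On $I=[-h_-+\delta,h_+-\delta]$ the function $D$ has a positive minimum. So for large $n$ we have $D_n>0$ on $I$, and by \eqref{char} $g_n$ has no kink in $I$. On the other hand, $g$ is not affine on the $\delta$-neighborhood of $h_+$, nor on that of $-h_-$. Limits of affine functions are affine, so for large $n$ each of these neighborhoods contains a kink of $g_n$. As $\delta$ is arbitrary,
\[
\widehat h=(\widehat v-\widehat u)/r_n\to h_-+h_+.
\]
Since the $g_n$ are eventually affine on $I$, we also have $g_n'(0)\to g'(0)$. By the choice of units, the left side of \eqref{LNE} equals
\[
\sigma\big(\widehat h^{1/2}g_n(0),\ \widehat h^{3/2}g_n'(0)\big)^\top,
\]
which converges to $\sigma(\mathbb L_\alpha^{(0)},\mathbb L_\alpha^{(1)})^\top$. \qed

\subsection{Proof of Proposition \ref{prop:path}}\label{pf:path}
We assume \eqref{cond} in Steps 1 and 2.

\smallskip
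\noindent(\textbf{Step 1}). \emph{The linear piece containing a fixed point $\tau$ has bounded length.}
For large $n$ there are consecutive knots $a=a_n$ and $b=b_n$ with $a\le\tau\le b$. By \eqref{char}, $D_n(a)=D_n(b)=0$ and $D_n'(a-)\le0\le D_n'(b+)$. So for any convex quadratic $\phi$ with $\phi(a),\phi(b)\ge0$, two integrations by parts give
\begin{align}\label{test}
\int_{[a,b]}\phi\dd\rho_n=\phi(b)D_n'(b+)-\phi(a)D_n'(a-)+\int_a^b\phi''D_n\dd t\ \ge0.
\end{align}

Suppose that $\ell=b-a\to\infty$ along a subsequence, and write $t=a+\ell u$ with $u\in[0,1]$. Since $|a|,|b|\le\ell+|\tau|$ and $\eps_n\to0$, the image $\nu_n$ of $\ell^{-1}\mathrm dM_n|_{[a,b]}$ converges weakly to Lebesgue measure on $[0,1]$. Let $q_n$ be the monic quadratic orthogonal to the affine functions in $L^2(\nu_n)$. The moments of $\nu_n$ converge, so $q_n(u)\to q(u)=u^2-u+1/6$. In particular $q_n(0),q_n(1)>0$ for large $n$.

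Take $\phi(t)=q_n(u)$ in \eqref{test}. The term in $g_n$ vanishes by orthogonality. The term in $W_n$ is $O(\ell)$, since $\phi$ and its variation on $[a,b]$ are bounded and $\sup_nK_n<\infty$. Dividing by $\ell^{\alpha+1}$, we obtain
\begin{align}\label{blowup}
\int q_n\pi_n\dd\nu_n\le C\ell^{-\alpha},\qquad\text{where }\pi_n(u)=\ell^{-\alpha}p_n(a+\ell u).
\end{align}
By \eqref{pn}, the convex functions $\pi_n$ are uniformly bounded on $[0,1]$. Along a further subsequence, $-a/\ell\to u_0\in[0,1]$ and $\pi_n\to\pi$ on $(0,1)$. Then \eqref{blowup} gives $\int_0^1q\pi\le0$. But $\pi$ is convex and satisfies $c|u-u_0|^\alpha\le\pi(u)\le C|u-u_0|^\alpha$, so it is not affine. If $l$ is the line that agrees with $\pi$ at the two zeros of $q$, then $q(\pi-l)$ is nonnegative and not identically zero. Thus $\int_0^1q\pi=\int_0^1q(\pi-l)>0$, a contradiction.

\smallskip
\noindent(\textbf{Step 2}). \emph{Every subsequence has a further one along which $g_n\to H''$ and $D_n\to H-y_w$ for some invelope $H$ of $y_w$.}
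Fix $T>0$. By Step 1, for large $n$ we can choose six knots on each side of $[-T,T]$ that are at least $1$ apart and stay bounded. Split them into four successive triples. For such a triple $a_1<a_2<a_3$, let $\Lambda$ be the tent function with support $[a_1,a_3]$ and peak $\Lambda(a_2)=1$. It is a linear combination of the functions $(a_j-\cdot)_+$, so $\int\Lambda\dd\rho_n=0$ by \eqref{char}. Hence
\[
\int\Lambda g_n\dd M_n=\int\Lambda p_n\dd M_n-\int\Lambda'W_n\dd t=O(1),
\]
while $\int\Lambda\dd M_n\ge1+o(1)$. By the intermediate value theorem, $g_n=O(1)$ at some point of $[a_1,a_3]$. This gives two such points on each side of $[-T,T]$, bounded and at least $1$ apart. By convexity, the slopes of $g_n$ between the two inner points lie between the slopes of the left and right chords. So the $g_n$ are uniformly bounded and uniformly Lipschitz on $[-T,T]$.

Along a subsequence, therefore, $g_n\to g$ on $\R$ with $g$ convex. For some affine function $A_n$,
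\[
D_n(t)=A_n(t)+\int_0^t\Big(\int_0^s(g_n-p_n)\dd M_n-W_n(s)\Big)\dd s.
\]
By \eqref{cond} and \eqref{pn}, the integral converges to $\int_0^t\int_0^sg-y_w(t)$. Since $D_n$ vanishes at two bounded knots at least $1$ apart, the coefficients of $A_n$ are bounded. Along a further subsequence, $D_n\to H-y_w\ge0$ with $H''=g$. If $H>y_w$ on a compact interval, then $D_n>0$ there for large $n$. So $g_n$ is affine there by \eqref{char}, and hence so is $g$. Thus $H$ is an invelope.

\smallskip
\noindent(\textbf{Step 3}). \emph{For any invelope $H$ of $y_w$, the gap $D=H-y_w$ is $O(|t|^{4/3})$ as $|t|\to\infty$.}
Let $(a,b)$ be a component of $\{D>0\}$ with $a\ge1$, and put $\ell=b-a<\infty$. As $D$ is $C^1$ and nonnegative, $D=D'=0$ at $a$ and $b$. So $H=\Pi y_w$ on $[a,b]$, where $\Pi f$ denotes the cubic that matches $f$ and $f'$ at $a$ and $b$.

Write $y_w=V+P$ with $V(t)=\int_0^tw$ and $P(t)=t^{\alpha+2}$. Rescaling to the unit interval shows that $|\Pi V-V|\le C\ell\sup_{[a,b]}|w|\le C\ell b$. The remainder formula for Hermite interpolation reads $P(t)-\Pi P(t)=P^{(4)}(\zeta)(t-a)^2(t-b)^2/24$ for some $\zeta\in[a,b]$, and here $P^{(4)}(\zeta)\ge24$. Therefore
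\[
0\le D(t)\le C\ell b-(t-a)^2(t-b)^2\qquad(a\le t\le b),
\]
with $C$ depending only on $w$. At the midpoint this gives $\ell^3\le16Cb$. So $b/a\to1$ as $a\to\infty$, and $D(t)=O(t^{4/3})$. The negative half-line is symmetric.

\smallskip
\noindent(\textbf{Step 4}). \emph{There is at most one invelope.}
Let $H_1,H_2$ be invelopes of $y_w$ and $E=H_1-H_2$. By \eqref{inv}, as measures,
\[
E\dd E'''=-(H_1-y_w)\dd H_2'''-(H_2-y_w)\dd H_1'''\le0.
\]
Let $\chi(t)=(1-t^2/R^2)_+^4$. Integrating by parts,
\[
0\ge\int\chi E\dd E'''=\int(\chi E)''E''
=\int\Big(\chi(E'')^2+2\chi''EE''-\tfrac12\chi^{(4)}E^2\Big).
\]
The last equality uses $2\int\chi'E'E''=-\int\chi''(E')^2$ and $(E')^2=\frac12(E^2)''-EE''$. We have $|\chi^{(4)}|\le CR^{-4}$ and $|\chi''|\le CR^{-2}\sqrt\chi$, and the latter gives $2|\chi''EE''|\le\frac12\chi(E'')^2+CR^{-4}E^2$. By Step 3,
\[
\int\chi(E'')^2\le CR^{-4}\int_{-R}^RE^2=O(R^{-1/3}).
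\]
Letting $R\to\infty$ shows that $E$ is affine. It is nonnegative at the touch points of $H_2$, which are unbounded in both directions, so $E\ge0$. By symmetry $E=0$.

\smallskip
\noindent(\textbf{Step 5}). \emph{Conclusion.}
Under \eqref{cond}, Steps 2 and 4 show that $H_w$ exists and that the whole sequence $(g_n,D_n)$ converges as claimed. Every $w\in\mathcal W$ arises in this way: take $X_i=i/n$ and $\xi_i=\sigma\sqrt{m_n}\,\big(w(t_i)-w(t_{i-1})\big)$, where $t_0=-x_0/r_n$. For these samples $g_n$ and $D_n$ depend continuously on $w$, because the LSE is a projection onto a closed convex set. Their limits are therefore Borel in $w$. \qed

\subsection{Proof of Proposition \ref{prop:touch}}\label{pf:touch}
If $0$ is a touch point, then $\HH_\alpha(0)=\HH_\alpha'(0)=0$, so $\int_0^t\BB\le\HH_\alpha(t)=O(t^2)$ as $t\downarrow0$. However, $t^{-3/2}\int_0^t\BB$ has law $\mathcal N(0,1/3)$ for every $t>0$. The event that it exceeds $1$ for infinitely many $t=1/k$ thus has positive probability, and so has probability one by Blumenthal's zero-one law. This proves the first claim.

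For the second, fix rationals $a<b$ with $0\notin[a,b]$. It suffices to show that $\BB$ almost surely avoids the Borel set
\[
A=\{w\in\mathcal W:\ H_w''\text{ is affine on }[a,b],\text{ and }(a,b)\text{ contains a touch point}\}.
\]
Let $\psi(t)=\big((t-a)(b-t)\big)_+^2$, so that $y_{w-\lambda\psi'}=y_w-\lambda\psi$. Take $w\in A$ and $\lambda>0$. Then $H_w$ still satisfies \eqref{inv} for the lowered function $y_w-\lambda\psi$, because $\psi\ge0$ and $\int\psi\dd H_w'''=0$. By uniqueness it is the invelope of that function. It has no touch point with it in $(a,b)$, so $w-\lambda\psi'\notin A$.

The uncountably many translates $A+\lambda\psi'$, $\lambda\in\R$, are therefore pairwise disjoint, and one of them has Wiener measure zero. By the Cameron--Martin theorem, translation by an absolutely continuous function $k$ with $k(0)=0$ and $k'\in L^2(\R)$ preserves Wiener null sets. This applies to $k=\lambda\psi'$, so $A$ is null. \qed

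\section{A technical lemma}\label{app:tech}

The theorems of Donsker, Prokhorov and Skorokhod used below can be found in \cite{Bil99}.

\begin{lemma}\label{lem:donsker}
Under Assumptions \ref{ass:f}--\ref{ass:xi}, every subsequence has a further subsequence along which copies of the samples and of $\BB$ can be defined on one probability space so that \eqref{cond} holds almost surely with $w=\BB$.
\end{lemma}

\begin{proof}
For the grid, $\eps_n=O(1/m_n)$. For the random design and $t\in J_n$, the variable $M_n(t)$ has mean $t$ and variance at most $|t|/m_n$. Fix $\delta\in(0,1)$, and consider the endpoints of $J_n$ together with the points $\pm((1+\delta)^k-1)$, $k\ge0$, that lie in $J_n$. By Chebyshev's inequality and a geometric sum, $|M_n(t)-t|\le\delta(1+|t|)$ at all of them with probability $1-O(1/m_n)$. On that event, monotonicity of $M_n$ gives $\eps_n\le3\delta$. So $\eps_n\to0$ in probability.

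Doob's inequality, applied conditionally on the design, gives
\[
\E\sup_{|t|\le R}W_n(t)^2\le4\,\E\big(M_n(R)-M_n(-R)\big)\le CR\qquad(R\ge1).
\]
Summing over $R=2^k$ yields $\E K_n\le C\sum_{k\ge0}2^{-k/2}$, so $(K_n)$ is tight.

List the errors in the order of their design points, and extend the list on both sides by independent copies. Then $W_n(t)=m_n^{-1/2}S_n(m_nM_n(t))$, where $S_n$ is a two-sided random walk with steps distributed as $\xi_1/\sigma$. Donsker's theorem and $\eps_n\to0$ give $W_n\rightsquigarrow\BB$ in the Skorokhod space $\mathscr D(\R)$.

Thus $(M_n,W_n,\eps_n,K_n)$ is tight in $\mathscr D(\R)^2\times\R^2$. By Prokhorov's theorem and Skorokhod's representation, copies of it converge almost surely along a subsequence. The convergence of $W_n$ is locally uniform because $\BB$ is continuous. The samples are recovered, up to labeling, from the jumps of $M_n$ and $W_n$.
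\end{proof}

\end{document}
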